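# A short proof, and a correction, of the fixation criterion for Ξ-Wright–Fisher processes with frequency-dependent selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of González Casanova and Spanò [GS] states that the weaker allele of a Ξ-Wright–Fisher process with frequency-dependent selection dies out almost surely if and only if the selection strength $\kappa$ is at least an explicit threshold $\kappa^*$. We give a short proof from two elementary estimates on the number of lineages that survive a coalescence event. It needs no admissibility hypothesis on $\Xi$. At the single value $\kappa=\kappa^*$, the statement in [GS] is false without a condition on the selection law. We prove it under the weakest possible such condition, which is implied by an $x\log x$ moment, and give a counterexample for every other selection law.

## 1. Statement

### The model

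Let $\nabla=\{z_1\ge z_2\ge\dots\ge0:\ |z|:=\sum_i z_i\le1\}$, and let $\Xi$ be a nonzero finite measure on $\nabla$ with no atom at $0$. Let $\kappa>0$, and let $K$ be a random variable in $\mathbb N=\{1,2,\dots\}$ with law $\pi$ and mean $\beta<\infty$. Put

$$
\nu(dz)=\frac{\Xi(dz)}{\sum_i z_i^2},\qquad r=r(z)=1-|z|,\qquad c=\int\log\frac1r\,d\nu,\qquad \kappa^*=\frac c\beta .
$$

As in [GS, Theorem 4.6], there is no Kingman component, and we assume $\kappa^*<\infty$. Thus $0<r<1$ holds $\nu$-almost everywhere, and $\int(1-r)\,d\nu<c$.

The frequency $X$ of the weaker allele is a $[0,1]$-valued solution of

$$
dX_t=-\kappa s(X_t)X_t(1-X_t)\,dt+\int\sum_i z_i\big(\mathbf 1_{\{u_i\le X_{t-}\}}-X_{t-}\big)\,\widetilde M(dt,dz,d\bar u).
$$

Here $s(x)=\sum_{k\ge1}\mathbb P(K\ge k)x^{k-1}$, and $\widetilde M$ is a compensated Poisson measure on $(0,\infty)\times\nabla\times[0,1]^{\mathbb N}$ with intensity $dt\,\nu(dz)\,d\bar u$. We use only the fact, given by Itô's formula, that $X$ solves the martingale problem on polynomials for

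$$
Af(x)=\kappa\,\mathbb E[x^{K+1}-x]\,f'(x)+\int\mathbb E\Big[f\Big(rx+\sum_i z_iB_i\Big)-f(x)\Big]\,d\nu ,
$$

where the $B_i$ are independent Bernoulli$(x)$ variables.

To describe the ancestral process, throw $n$ balls independently. Each lands in box $i$ with probability $z_i$, and in the *dust* with probability $r$. Let $N_z(n)$ be the number of dust balls plus the number of occupied boxes. The ancestral process $D$ is the Markov chain on $\mathbb N$ with generator

$$
Lf(n)=\kappa n\,\mathbb E[f(n+K)-f(n)]+\int\mathbb E[f(N_z(n))-f(n)]\,d\nu .
$$

*Comparison of notation.* In [GS] the threshold is written as

$$
\frac1{2\beta}\,\mathbb E\bigg[\frac{|Z|^2}{\sum_i Z_i^2}\cdot\frac1{W(1-W)}\bigg],
$$

where $Z$ has law $\Xi/\Xi(\nabla)$, $W=S|Z|$, and $S$ is independent with density $2t$ on $[0,1]$. Since

$$
\int_0^1\frac{dt}{|z|(1-t|z|)}=\frac{\log(1/r)}{|z|^2},
$$

this equals $c/\beta$ when $\Xi(\nabla)=1$. In general it must be multiplied by $\Xi(\nabla)$. We have also written the branching term of $L$ in the form that duality requires; the display in [GS] omits the factor $n$ and shifts the index.

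### Results

Consider the following two alternatives.

* **(S) Survival.** $D$ has a unique stationary distribution $\mu$. Almost surely $X_t$ converges to $0$ or $1$, and $\mathbb P_x(X_t\to1)=\sum_n\mu(n)x^n$, which is positive for $x>0$.
* **(E) Extinction.** $D$ has no stationary distribution, $\mathbb P_n(D_t<m)\to0$ for all $n,m\in\mathbb N$, and $\mathbb P_x(X_t\to0)=1$ for all $x<1$.

Theorem 4.6 of [GS] asserts (S) for $\kappa<\kappa^*$ and (E) for $\kappa\ge\kappa^*$, provided $\Xi$ is *admissible*. Admissibility is a decay condition on $(z_i)$. It holds in particular in the Λ-case, where $z_2=0$ almost everywhere.

Define

$$
\varepsilon(u)=\frac1\beta\,\mathbb E\sum_{j=1}^K\big(1-(1-u)^j\big),\qquad
\Phi(u)=\int_u^1\varepsilon(v)\frac{dv}v,\qquad
\delta=\liminf_{u\downarrow0}\frac{\Phi(u)}{\log\log(1/u)} .
$$

The function $\varepsilon$ is continuous, increasing and concave, with $\varepsilon(0)=0$ and $\varepsilon(1)=1$. Summing a geometric series gives

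$$
\mathbb E\big[(1-u)-(1-u)^{K+1}\big]=\beta\,(1-\varepsilon(u))\,u. \tag{1}
$$

The number $\delta\in[0,\infty]$ depends only on $\pi$. In Section 5 we check that

$$
\delta=\liminf_{y\to\infty}\frac{\mathbb E[K\log(K\wedge y)]}{\beta\,\log\log y}. \tag{2}
$$

In particular, $\delta=0$ whenever $\mathbb E[K\log K]<\infty$.

**Theorem 1.** *Let $\Xi$ be as above, admissible or not.*

*(a) If $\kappa<\kappa^*$, then (S) holds.*

*(b) If $\kappa>\kappa^*$, then (E) holds.*

*(c) If $\kappa=\kappa^*$ and $\delta=0$, then (E) holds.*

**Theorem 2.** *If $\delta>0$, there is $p\in(0,1)$ such that (S) holds at $\kappa=\kappa^*$ when $\Xi$ is the unit mass at $(p,0,0,\dots)$.*

The measure in Theorem 2 is admissible, so the critical assertion of [GS] is false as stated. Theorem 1 proves the assertion of [GS] for every $\pi$ when $\kappa\ne\kappa^*$. At $\kappa=\kappa^*$, it proves it for exactly those $\pi$ for which it is true for all admissible $\Xi$.

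### Earlier work and what is new

For genic selection ($K\equiv1$) in the Λ-case, the threshold is due to Der, Epstein and Plotkin [DEP], whose proof treats point masses. Foucart [F] proved the noncritical cases for general Λ using two Lyapunov functions. Griffiths [G] gave an analytic argument that includes the critical case.

The proof in [GS] extends Griffiths' second-derivative representation of the generator. It expands over configurations of the $B_i$ near the boundary, first with finitely many boxes and then through a truncation that uses admissibility.

The later results known to us concern the Λ-case away from criticality:

* Cordero, Hummel and Schertzer [CHS] extend Foucart's recurrence argument to bounded $K$.
* González Casanova, Spanò and Wilke-Berenguer [GSW] treat random environments and repair an exchange of limit and integral in [G].
* Cordero, Hummel and Véchambre [CHV] treat general $C^1$ selection functions by Siegmund duality and Lévy fluctuation theory. In the extinction regime they assume an extra logarithmic moment.

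The new contributions here are the short proof, the removal of admissibility, and the exact condition at criticality. The main simplification is to *discard the boxes* when proving extinction. Only binomial thinning remains, and one integration gives an inequality that settles both (b) and (c). No representation of the generator, truncation, boundary derivative or comparison in $\kappa$ is needed.

Three ideas are borrowed. The passage between $D$ and $X$ is the standard one, as in [F, GS], and we reprove it. The use of Jensen's inequality in (a) comes from Herriger and Möhle [HM] and from [F]. Integrating the equation for the fixation probability once is Griffiths' idea [G]; we apply it to an inequality and combine it with concavity.

Apart from basic martingale theory, we quote one textbook fact [N, §§3.5–3.6]. An irreducible, nonexplosive continuous-time chain on a countable set either has a unique stationary distribution, to which it converges in law from every state, or has none, in which case all its transition probabilities tend to $0$.

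## 2. The dichotomy

**Lemma.** *Exactly one of (S) and (E) holds.*

*Proof.* The total jump rate of $D$ at $n$ is at most $\kappa n+n\int(1-r)\,d\nu<\infty$. The chain does not explode, since $Lf\le\kappa\beta f$ for $f(n)=n$. It is irreducible, since it can always jump upwards, and for $n\ge2$ it jumps to $n-1$ at rate at least $\int z_1^2r^{n-2}\,d\nu>0$.

Colour each box and each dust ball independently with probability $x$, and give every boxed ball the colour of its box. Computing in two ways the probability that all $n$ balls are coloured gives

$$
\mathbb E\Big(rx+\sum_i z_iB_i\Big)^n=\mathbb E\,x^{N_z(n)} .
$$

Hence $A$, acting on $x$, and $L$, acting on $n$, agree on $x^n$. Therefore $h(t,n)=\mathbb E_xX_t^n$ satisfies $\partial_th=Lh$. So $(h(T-t,D_t))_{t\le T}$ is a bounded local martingale, hence a martingale, and

$$
\mathbb E_xX_T^n=\mathbb E_n\,x^{D_T}. \tag{3}
$$

The process $X$ is a bounded supermartingale, so it converges almost surely to some $X_\infty$. Let $T\to\infty$ in (3).

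If $D$ has a stationary distribution $\mu$, then $\mathbb E_xX_\infty=\mathbb E_xX_\infty^2=\sum_n\mu(n)x^n$. This forces $X_\infty\in\{0,1\}$ and gives (S). Otherwise $D_T\to\infty$ in probability, so $\mathbb E_xX_\infty=0$ for $x<1$. This gives (E). ∎

## 3. Proof of Theorem 1

We use two facts about $N_z(n)$:

$$
\frac{\mathbb E N_z(n)}n=r+\sum_i\frac{1-(1-z_i)^n}{n}\longrightarrow r\qquad(n\to\infty), \tag{4}
$$

$$
N_z(n)\ \ge\ \text{number of dust balls}\ \sim\ \mathrm{Bin}(n,r). \tag{5}
$$

The limit in (4) holds by dominated convergence, because the $i$-th summand is at most $\min(z_i,1/n)$.

### Part (a)

Let $V(n)=\log n$. By $n\log(1+K/n)\le K$ and Jensen's inequality,

$$
LV(n)\le\kappa\beta-\int\log\frac n{\mathbb EN_z(n)}\,d\nu .
$$

The integrand is nonnegative. So $LV\le\kappa\beta$, and (4) with Fatou's lemma gives $\limsup_n LV(n)\le\kappa\beta-c<0$.

Dynkin's formula, localised to finite sets, gives

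$$
0\le\int_0^T\mathbb E_1\big[LV(D_t)\big]\,dt ,
$$

because $V\ge0$ and $V(1)=0$. Under (E) we would have $\limsup_t\mathbb E_1[LV(D_t)]<0$, so the right side would tend to $-\infty$. Hence (S) holds.

### Parts (b) and (c)

Suppose that $D$ has a stationary distribution $\mu$. For $0\le u\le1$ put

$$
f_u(n)=1-(1-u)^n,\qquad g(u)=\sum_n\mu(n)f_u(n).
$$

As functions of $u$, both are continuous and concave, increase strictly from $0$ to $1$, and are smooth on $(0,1)$.

Fix $u\in(0,1)$. By (1), the branching part of $Lf_u$ equals $\kappa\beta(1-\varepsilon(u))\,u\,\partial_uf_u$. By concavity, this lies in $[0,\kappa\beta]$. By (5) and concavity,

$$
f_u(n)\ \ge\ \mathbb Ef_u(N_z(n))\ \ge\ f_{ru}(n)\ \ge\ rf_u(n),
$$

so the coalescence part lies in $[-c,0]$. Thus $f_u$ and $Lf_u$ are bounded, and stationarity gives $\sum_n\mu(n)Lf_u(n)=0$. The middle inequality above now yields

$$
\kappa\beta\,(1-\varepsilon(u))\,u\,g'(u)\le\int\big[g(u)-g(ru)\big]\,d\nu . \tag{6}
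$$

We integrate (6) against $du/u$ over $(0,a)$, where $0<a<1$. On the right, the integral telescopes because $g(0+)=0$. The tangent bound $g(u)\le g(a)-g'(a)(a-u)$ then gives

$$
\int_0^a\frac{g(u)-g(ru)}u\,du=\int_{ra}^a\frac{g(u)}u\,du\le g(a)\log\frac1r-a\,g'(a)\Big(\log\frac1r-1+r\Big).
$$

Put

$$
\gamma=\int\Big(\log\frac1r-1+r\Big)\,d\nu\in(0,c),\qquad I(a)=\int_0^a\varepsilon(u)g'(u)\,du ,
$$

and note that $0<I(a)\le\varepsilon(a)g(a)$. By Tonelli's theorem, (6) becomes

$$
\boxed{\ \gamma\,a\,g'(a)\le(c-\kappa\beta)\,g(a)+\kappa\beta\,I(a).\ } \tag{7}
$$

**Case $\kappa\beta>c$.** The right side of (7) is at most $\big(c-\kappa\beta+\kappa\beta\varepsilon(a)\big)g(a)$. This is negative for small $a$, while the left side is nonnegative. So no stationary distribution exists, and the Lemma gives (b).

**Case $\kappa\beta=c$.** Put $\theta=c/\gamma$. Then (7) gives $I'(a)\le\theta\,\varepsilon(a)I(a)/a$, which says that $Ie^{\theta\Phi}$ is nonincreasing. Hence

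$$
I(1)\le I(a)e^{\theta\Phi(a)}\le\varepsilon(a)e^{\theta\Phi(a)} .
$$

Integrating against $\theta\,da/a$ over $(u,1)$ gives

$$
\theta I(1)\log(1/u)\le e^{\theta\Phi(u)}-1 .
$$

Taking logarithms, we get $\delta\ge1/\theta>0$. So no stationary distribution exists if $\delta=0$, and the Lemma gives (c). ∎

## 4. Proof of Theorem 2

The idea is as follows. At criticality, $-\log(1-X)$ behaves far from the origin like a centred random walk with an extra drift $c\,\varepsilon(1-X)$. A drift that vanishes slowly enough makes such a walk transient, as in Lamperti's work [L]. We prove this with a supermartingale.

Fix $\theta>1/\delta$, where $1/\infty=0$. Put $\ell=1/(2\theta)$ and $r=e^{-\ell}$, and let $\Xi$ be the unit mass at $(1-r,0,0,\dots)$. Then $\nu$ has total mass $\lambda=(1-r)^{-2}$, and $c=\lambda\ell$.

Take $\kappa=\kappa^*$. By (1), $U=1-X$ is the piecewise deterministic process with generator

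$$
Gf(u)=\lambda\Big[\ell\,(1-\varepsilon(u))\,u f'(u)+(1-u)f(ru)+u f(ru+1-r)-f(u)\Big].
$$

It jumps at finite rate, and it stays positive if $U_0>0$. Define

$$
w(u)=e^{-\theta\Phi(u)},\qquad F(u)=\int_0^u w(v)\frac{dv}v .
$$

Since $\theta\delta>1$, there is $q>1$ with $w(v)\le(\log(1/v))^{-q}$ for small $v$. So $F$ is bounded, strictly increasing and $C^1$ on $(0,1]$.

For $ru\le v\le u$ we have $\Phi(v)-\Phi(u)\le\ell\varepsilon(u)$, and hence $w(v)\ge w(u)(1-\varepsilon(u)/2)$. Therefore

$$
F(u)-F(ru)\ge\ell\,w(u)\big(1-\varepsilon(u)/2\big).
$$

Since $uF'(u)=w(u)$, it follows that

$$
GF(u)\le\lambda\Big[uF(1)-\frac\ell2\,\varepsilon(u)w(u)\Big]. \tag{8}
$$

We show that the negative term dominates as $u\downarrow0$. Put $m=m(u)=u/\varepsilon(u)$. By concavity of $\varepsilon$, the function $m$ is nondecreasing and $u\le m\le1$. Moreover $m\to0$ as $u\downarrow0$, since otherwise $\Phi$ would be bounded and $\delta$ would vanish. We have

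$$
\Phi(u)-\Phi(m)=\int_u^{m}\frac{dv}{m(v)}\le1 ,
$$

and $\Phi(m)=o(\log(1/m))$ because $\varepsilon(0+)=0$. Consequently

$$
\frac{\varepsilon(u)w(u)}u\ \ge\ \frac{e^{-\theta-\theta\Phi(m)}}m\ \longrightarrow\ \infty .
$$

By (8), there is $u_0\in(0,1)$ with $GF\le0$ on $(0,u_0]$. Start $U$ at $u\in(0,u_0)$ and let $\tau=\inf\{t:U_t>u_0\}$. Then $F(U_{t\wedge\tau})$ is a bounded nonnegative supermartingale, so

$$
\mathbb P(\tau<\infty)\le F(u)/F(u_0)<1 .
$$

With positive probability, therefore, $X_t\ge1-u_0$ for all $t$. So (E) fails, and (S) holds by the Lemma. ∎

## 5. The moment form of the condition, and an example

*Proof of (2).* For $0\le v\le1$ we have

$$
\frac{jv}{1+jv}\le1-(1-v)^j\le\min(1,jv).
$$

For $y\ge1$, integration gives

$$
\log(j\wedge y)-\log2\ \le\ \int_{1/y}^1\frac{1-(1-v)^j}v\,dv\ \le\ \log(j\wedge y)+1 .
$$

Also,

$$
0\le K\log(K\wedge y)-\sum_{j=1}^K\log(j\wedge y)\le\log\frac{K^K}{K!}\le K .
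$$

Summing the integral bounds over $j\le K$ and taking expectations, we obtain

$$
\big|\beta\Phi(1/y)-\mathbb E[K\log(K\wedge y)]\big|\le2\beta .
$$

This proves (2). ∎

**An explicit counterexample.** Let $\pi_k$ be proportional to $k^{-2}(\log k)^{-3/2}$ for $k\ge2$. Then $\beta<\infty$, while $\mathbb E[K\log(K\wedge y)]$ is at least a positive multiple of $\sqrt{\log y}$ for large $y$. So $\delta=\infty$, and we may take $r=1/2$ in Section 4. Thus, when $\Xi$ is the unit mass at $(1/2,0,0,\dots)$ and $\kappa=\kappa^*=4(\log2)/\beta$, the weaker allele tends to frequency $1$ with positive probability. This example concerns $X$ directly and has $\Xi(\nabla)=1$, so it does not depend on the notational corrections in Section 1.

**Where the earlier critical argument fails.** The argument in [GS] cancels multiples of the boundary derivative of the extinction probability. Up to sign, this derivative is the stationary mean $g'(0+)$, so the argument needs that mean to be finite.

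If it is finite, divide (6) by $u$, use $g(u)-g(ru)\le(1-r)u\,g'(0+)$, and let $u\downarrow0$. This gives $\kappa\beta\le\int(1-r)\,d\nu<c$. A stationary distribution at criticality therefore always has infinite mean.

**Scope.** The proof of Theorem 1(c) in fact gives (E) at $\kappa=\kappa^*$ whenever $\delta<\gamma/c$. We do not classify every individual critical pair $(\pi,\Xi)$ with $\delta\ge\gamma/c$.
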